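\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,microtype}

\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\L{\mathcal L}
\def\Hm{\mathcal H}
\def\Per{\mathscr P}
\DeclareMathOperator{\hdim}{dim_{\mathrm H}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{nt}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}
\numberwithin{equation}{section}

\title[Recurrence sets on tori of any dimension]{Hausdorff dimension and measure of recurrence sets on tori of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

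\begin{abstract}
Let $T(x)=Ax \pmod 1$, where $A$ is an arbitrary $d\times d$ integer matrix. For all $d$ and all $\alpha>0$ we determine the Hausdorff dimension of
\[
\{\,x\in\T^d : \|T^nx-x\|<e^{-\alpha n}\text{ for infinitely many } n\,\}.
\]
The formula involves the moduli of the eigenvalues and their distribution among the irreducible factors of the characteristic polynomial. For ergodic $T$ we also prove a zero--full law for Hausdorff measures, valid for every rate of recurrence.
\end{abstract}

\maketitle

\section{Introduction}

Consider a map preserving a Borel probability measure on a separable metric space. By Poincar\'e's theorem, almost every orbit comes back arbitrarily close to its starting point. Boshernitzan \cite{Bo} and Barreira and Saussol \cite{BS} bounded the typical speed of these returns in terms of the dimension of the space and of the measure. Points that return faster form exceptional sets. Their Hausdorff dimension was found by Tan and Wang \cite{TW} for $\beta$-transformations, and by Seuret and Wang \cite{SW} for conformal iterated function systems.

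This paper is about linear maps of the torus $\T^d=\R^d/\Z^d$. Let $A$ be a $d\times d$ integer matrix, let $T(x)=Ax\pmod 1$, and let $\|x\|$ be the Euclidean distance from $x\in\T^d$ to $0$. For $\psi\colon\mathbb N\to(0,\infty)$, put
\[
E_n=\{\,x\in\T^d:\|T^nx-x\|<\psi(n)\,\},\qquad E=\limsup_{n\to\infty}E_n,
\]
and
\[
\alpha=\liminf_{n\to\infty}\frac{-\log\psi(n)}{n}.
\]

The set $E$ often has the large intersection property of Falconer \cite{Fa}. A $G_\delta$ subset of $\T^d$ belongs to the class $\mathcal G^s(\T^d)$ if its lift $G\subset\R^d$ satisfies $\hdim\bigcap_i\phi_i(G)\ge s$ for every sequence of similarities $\phi_i$. Hu and Persson proved the following, first for $|\det A|=1$ and then in general.

\begin{theorem}[\cite{HP1,HP2}]\label{thm:HP}
Let $d=2$, suppose that the eigenvalues of $A$ satisfy $0<|\lambda_1|<1<|\lambda_2|$, and let $\psi(n)=e^{-\alpha n}$ with $\alpha>0$. Then $\hdim E=s_0$ and $E\in\mathcal G^{s_0}(\T^2)$, where
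\[
s_0=\min\Bigl\{\frac{2\log|\lambda_2|}{\alpha+\log|\lambda_2|},\frac{\log|\lambda_2|}{\alpha}\Bigr\}.
\]
\end{theorem}

In higher dimensions there are partial results. He and Liao \cite{HeL} treated diagonal expanding matrices. Hu and Li \cite{HuL} treated expanding matrices which are diagonalisable over $\Q$, and all expanding matrices when $\alpha$ is large. Hu, Huang, Li and Wu \cite{HHLW} gave upper and lower bounds for expanding matrices, showed that they agree when the Jordan form is rational, and conjectured that the upper bound is always the dimension. A family of block diagonal hyperbolic $3\times3$ matrices was worked out in \cite{HP2}, and it shows that the obvious generalisation of Theorem~\ref{thm:HP} is false. See \cite{HHL} for a survey.

We give a formula for every integer matrix. Let $P_1,\dots,P_J$ be the monic irreducible factors over $\Q$ of the characteristic polynomial of $A$, repeated according to multiplicity, and with the factor $X$ and all cyclotomic factors left out. Consider the eigenvalues which are roots of unity. Let $g$ be the sum of their geometric multiplicities and $g+u$ the sum of their algebraic multiplicities. In particular, $g=u=0$ for hyperbolic matrices. Let
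\[
L=\{0\}\cup\{\,\log|\lambda| : \lambda\text{ is an eigenvalue of $A$ and }|\lambda|>1\,\}.
\]
For $\alpha>0$ define
\begin{multline}\label{eq:s0}
s_0(\alpha)=g+\min_{\ell\in L}\frac1{\alpha+\ell}\biggl(u\ell\\
+\sum_{j=1}^J\min\Bigl\{(\alpha+\ell)\deg P_j,\sum_{P_j(\lambda)=0}\max(\ell,\log|\lambda|)\Bigr\}\biggr).
\end{multline}

\begin{theorem}\label{main}
Let $A$ be any $d\times d$ integer matrix and let $0<\alpha<\infty$. If some eigenvalue of $A$ is a root of unity, assume that $\psi$ is non-increasing. Then
\[
\hdim E=s_0(\alpha).
\]
If $\det A\ne0$, then moreover $E\in\mathcal G^{s_0(\alpha)}(\T^d)$.
\end{theorem}

Suppose that the characteristic polynomial is irreducible, and is neither $X$ nor cyclotomic. Let $\ell_1\le\dots\le\ell_d$ be the numbers $\max(0,\log|\lambda|)$, where $\lambda$ runs through the eigenvalues. Then \eqref{eq:s0} becomes
\[
s_0(\alpha)=\min_{1\le k\le d}\frac{k\ell_k+\ell_{k+1}+\dots+\ell_d}{\alpha+\ell_k}.
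\]
The case $d=2$, $\ell_1=0$ is Theorem~\ref{thm:HP}.

For ergodic maps we can say much more. By a \emph{dimension function} we mean a continuous non-decreasing $f\colon[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$ and for which $r^{-d}f(r)$ is non-increasing. We write $\Hm^f$ for the Hausdorff measure and $\Hm^f_\infty$ for the Hausdorff content, and use the exponent $s$ when $f(r)=r^s$.

\begin{theorem}\label{main2}
Suppose that $\det A\ne0$ and that no eigenvalue of $A$ is a root of unity. Let $\psi$ be any positive function and $f$ any dimension function. Then for every open set $U\subset\T^d$,
\[
\Hm^f(E\cap U)=
\begin{cases}
0&\text{if }\sum_n\Hm^f_\infty(E_n)<\infty,\\
\Hm^f(U)&\text{if }\sum_n\Hm^f_\infty(E_n)=\infty.
\end{cases}
\]
If $A$ is diagonalisable over $\C$, then $\Hm^f_\infty(E_n)$ equals, up to a bounded factor,
\begin{equation}\label{eq:content}
\inf_{0<r\le1}f(r)\prod_{j=1}^J\min\Bigl\{r^{-\deg P_j},\prod_{P_j(\lambda)=0}\max\Bigl(|\lambda^n-1|,\frac{\psi(n)}r\Bigr)\Bigr\}.
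\end{equation}
For general $A$ the same holds up to a factor $(2n)^{C}$, where $C$ depends only on $A$.
\end{theorem}

\begin{corollary}\label{cor}
Let $A$ be as in Theorem~\ref{main2}.
\begin{enumerate}
\item[(a)] The Lebesgue measure of $E$ is $0$ if $\sum_n\psi(n)^d<\infty$, and $1$ otherwise.
\item[(b)] Suppose that $A$ is hyperbolic with irreducible characteristic polynomial. Let $0<s<d$ and $k=\lceil s\rceil$. Then $\Hm^s(E)=0$ if
\[
\sum_n\psi(n)^s\exp\bigl(n((k-s)\ell_k+\ell_{k+1}+\dots+\ell_d)\bigr)<\infty,
\]
and $\Hm^s(E)=\infty$ otherwise.
\item[(c)] If $A$ is hyperbolic and diagonalisable over $\C$, and $\psi(n)=e^{-\alpha n}$ with $\alpha>0$, then $\Hm^{s_0(\alpha)}(E)=\infty$.
\end{enumerate}
\end{corollary}

For expanding matrices, the law in (a) was studied by Kirsebom, Kunde and Persson \cite{KKP} and by He and Liao \cite{HeL}; see also the survey \cite{HLV}. To our knowledge, (b) and (c) are new even for the cat map.

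\begin{example}
Let $A$ be the direct sum of $\bigl[\begin{smallmatrix}0&-101\\1&100\end{smallmatrix}\bigr]$ and $[2]$, and let $\psi(n)=2^{-n}$. The eigenvalues are $50\pm\sqrt{2399}$ and $2$, so $A$ is expanding. The minimum in \eqref{eq:s0} is attained at $\ell=\log2$, and $\hdim E=5/2$.

The upper bound of \cite{HHLW} is expressed through the successive minima of $(A^n-I)^{-1}\Z^3$. By Lemma~\ref{lem:box} below and Minkowski's second theorem, these are comparable to $101^{-n/2}$, $101^{-n/2}$ and $2^{-n}$. That bound then equals $3\ell/(\ell+\log2)=2.60\ldots$, where $\ell=\log(50+\sqrt{2399})$. So the conjecture of \cite{HHLW} mentioned above does not hold.
\end{example}

\begin{remark}
Letting $\alpha$ tend to the endpoints in Theorem~\ref{main} gives $\hdim E=g$ for $\alpha=\infty$, and $\hdim E=d$ for $\alpha=0$ when $\det A\ne0$ and $u=0$. We do not treat $\alpha=0$ when $u>0$. The dimension is then not a function of $\alpha$: for $A=\bigl[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr]$ the condition defining $E_n$ is the classical inequality $\|nx_2\|<\psi(n)$.

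Theorem~\ref{main2} can fail in the presence of roots of unity. Take $A=\operatorname{diag}(-1,2)$, with $\psi(n)=n^{-1/2}$ for odd $n$ and $\psi(n)=n^{-2}$ for even $n$. The areas of the sets $E_n$ have divergent sum, but $E$ is a null set, since a point in infinitely many odd $E_n$ has $2x_1=0$.
\end{remark}

Section~\ref{sec:per} describes the distribution of periodic points and computes the volume of every neighbourhood of $E_n$. The main tool is Dirichlet's unit theorem, which takes over the role played by Liouville's inequality in \cite{HP1,HP2}. Section~\ref{sec:up} contains the upper bound on $\hdim E$. In Section~\ref{sec:low} we prove the lower bound and Theorem~\ref{main2}.

It is enough to prove Theorem~\ref{main} when $\det A\ne0$. Indeed, $T^nx$ lies in the subtorus $\T'=T^d(\T^d)$ for $n\ge d$, and $\psi(n)\to0$, so $E\subset\T'$. If $\T'=\{0\}$, then $s_0(\alpha)=0$ and we are done. Otherwise $T|_{\T'}$ is given, in a lattice basis, by a non-singular integer matrix with the same $P_j$, $g$, $u$ and $L$. The change of basis distorts distances by a bounded factor, which does not affect $\alpha$. \emph{From now on we assume that $\det A\ne0$.}

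\begin{nt}
We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. Constants $C$ may change from line to line. They may depend on $A$ and on fixed exponents, but not on $n$, $r$ or the size of a box. The projection $\R^d\to\T^d$ is $\pi$. Lebesgue measure is $\L$ on $\T^d$ and $\vol$ on $\R^d$. In either space, $B_r$ is the open ball of radius $r$ about $0$. Sets $K,K'\subset\R^d$ are \emph{$R$-comparable} if $R^{-1}K'\subset K\subset RK'$. Finally,
\[
M_n=A^n-I,\qquad \lambda_+=\max(1,|\lambda|),\qquad v_n(r)=\L(E_n+B_r).
\]
\end{nt}

\section{Periodic points}\label{sec:per}

The points of period $n$ form the group $\Per_n=\{\,x\in\T^d:M_nx=0\,\}$, and $E_n$ is invariant under translation by $\Per_n$.

Fix $q\ge1$ such that $\zeta^q=1$ for every eigenvalue $\zeta$ which is a root of unity. Then $g=\dim\ker M_q$. Write $\R^d=V_1\oplus V_2$, where $V_2$ corresponds to these eigenvalues and $V_1$ to the others. Both subspaces are rational and $A$-invariant, and $\dim V_2=g+u$.

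\subsection{Boxes modulo one}

We begin with a fact about convex sets.

\begin{lemma}\label{lem:dilate}
If $K\subset\R^d$ is a bounded convex Borel set and $t\ge1$, then $\L(\pi(tK))\le t^d\L(\pi K)$.
\end{lemma}

\begin{proof}
Order $\Z^d$ lexicographically and put $K^*=K\setminus\bigcup_{z>0}(K+z)$. This set contains exactly one point of each class modulo $\Z^d$ that meets $K$. Hence $\L(\pi K)=\vol K^*$. If $x$ and $x-z$ are in $K$, then so is $x-z/t$, and thus $tx\in tK+z$. It follows that $(tK)^*\subset tK^*$.
\end{proof}

For an eigenvalue $\lambda$, let $p_\lambda$ be the spectral projection of $\C^d$ onto the generalised eigenspace of $\lambda$. A \emph{weight} is a family $b=(b_\lambda)$ of positive numbers, indexed by the distinct eigenvalues, with $b_{\bar\lambda}=b_\lambda$. For an irreducible factor $P$ of the characteristic polynomial, put $b_P=\prod_{P(\lambda)=0}b_\lambda$. The \emph{box} of weight $b$ is
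\[
\Pi(b)=\{\,x\in\R^d:|p_\lambda x|\le b_\lambda\text{ for all }\lambda\,\}.
\]
Note that $\Pi(b)+\Pi(b')$ is $2$-comparable to $\Pi(\max(b,b'))$.

\begin{lemma}\label{lem:box}
Let $W$ be a rational $A$-invariant subspace, and let $\L_W$ be the Haar probability measure of the subtorus $\pi W$. Then, uniformly in $b$,
\[
\L_W\bigl(\pi(\Pi(b)\cap W)\bigr)\asymp\prod_P\min(1,b_P),
\]
where $P$ runs with multiplicity through the irreducible factors of the characteristic polynomial of $A|_W$. There is a constant $C$ such that $\pi(\Pi(b)\cap W)=\pi W$ whenever $b_P\ge C$ for all these $P$.
\end{lemma}

\begin{proof}
Neither assertion is affected if the box is dilated by a bounded factor. After choosing a basis of $W\cap\Z^d$, we may therefore assume that $W=\R^d$.

The semisimple part $S$ in the Jordan--Chevalley decomposition of $A$ is a rational matrix with the same spectral projections as $A$. As a $\Q[S]$-module, $\Q^d$ is the direct sum of the number fields $\mathbb K_P=\Q[X]/(P)$, taken with multiplicity. A root $\lambda$ of $P$ defines an embedding $\sigma_\lambda\colon\mathbb K_P\to\C$, which we extend $\R$-linearly to $\mathbb K_P\otimes\R$. In the resulting coordinates, $\Pi(b)$ is $C$-comparable to the product of the sets
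\[
\Pi_P=\{\,y\in\mathbb K_P\otimes\R:|\sigma_\lambda y|\le b_\lambda\text{ for all roots $\lambda$ of $P$}\,\}.
\]

Let $\mathcal O_P$ be the ring of integers of $\mathbb K_P$ and let $\Gamma=\bigoplus_P\mathcal O_P$. There is an integer $k\ge1$ with $k\Gamma\subset\Z^d\subset k^{-1}\Gamma$. Thus
\[
k\bigl(\Gamma+k^{-1}\Pi(b)\bigr)\subset\Z^d+\Pi(b)\subset k^{-1}\bigl(\Gamma+k\Pi(b)\bigr).
\]
Comparing the densities of these periodic sets, we see that $\Z^d$ may be replaced by $\Gamma$. It is then enough to treat one factor $P$.

By Dirichlet's unit theorem, the vectors $(\log|\sigma_\lambda\varepsilon|)_\lambda$, $\varepsilon\in\mathcal O_P^\times$, form a lattice of full rank in the space of real vectors $(y_\lambda)$ with $y_{\bar\lambda}=y_\lambda$ and $\sum y_\lambda=0$. Hence there is a unit $\varepsilon$ with
\[
|\sigma_\lambda\varepsilon|\,b_\lambda\asymp b_P^{1/\deg P}\qquad\text{for all roots $\lambda$ of $P$}.
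\]
Multiplication by $\varepsilon$ is an automorphism of the torus $(\mathbb K_P\otimes\R)/\mathcal O_P$, and $\varepsilon\Pi_P$ is $C$-comparable to a ball of radius $b_P^{1/\deg P}$. For a ball both assertions are clear.
\end{proof}

\subsection{The distribution of periodic points}

\begin{lemma}\label{lem:growth}
Let $\lambda$ be an eigenvalue which is not a root of unity. For all $n\ge1$ and $y\in p_\lambda\C^d$,
\[
(2n)^{-C}\lambda_+^n|y|\le|M_ny|\le(2n)^C\lambda_+^n|y|.
\]
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:baker}
(2n)^{-C}\lambda_+^n\le|\lambda^n-1|\le2\lambda_+^n.
\end{equation}
This is obvious if $|\lambda|\ne1$. If $|\lambda|=1$, it follows from Baker's theorem \cite[Theorem~3.1]{Ba}: a non-zero linear form in fixed logarithms of algebraic numbers, with integer coefficients of modulus at most $H\ge2$, has modulus at least $H^{-C}$. We apply it to $n\log\lambda-2k\log(-1)$.

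On $p_\lambda\C^d$ we have $A=\lambda I+N$ with $N$ nilpotent. Hence $M_n=(\lambda^n-1)(I+N_n)$, where
\[
N_n=(\lambda^n-1)^{-1}\sum_{1\le k<d}\binom nk\lambda^{n-k}N^k.
\]
The map $N_n$ is nilpotent and has norm at most $(2n)^C$. So the norms of $I+N_n$ and of its inverse are at most $(2n)^C$, for a larger $C$.
\end{proof}

The next lemma shows that periodic points meet every translate of a box which is not too small, however eccentric the box may be.

\begin{lemma}\label{lem:dense}
Suppose that no eigenvalue is a root of unity. There is $\kappa>0$ such that the following holds for all large $m$. If $Q=M_m$, or $Q=M_mM_k^{-1}$ with $1\le k\le m/2$, then
\[
\Pi(b)+Q^{-1}\Z^d=\R^d
\]
for every weight $b$ with $b_P\ge e^{-\kappa m}$ for all $P$. In particular, $\Per_m+B_{\delta_m}=\T^d$ with $\delta_m=Ce^{-\kappa m/d}$.
\end{lemma}

\begin{proof}
By Kronecker's theorem, each $P$ has a root outside the unit circle. Choose $\kappa>0$ with $e^{2\kappa}<\prod_{P(\lambda)=0}\lambda_+$ for all $P$. By Lemma~\ref{lem:growth}, $Q\Pi(b)$ contains $\Pi(b')$, where $b'_\lambda=m^{-C}\lambda_+^{m/2}b_\lambda$. Every $b'_P$ is exponentially large in $m$, so $Q\Pi(b)+\Z^d=\R^d$ by Lemma~\ref{lem:box}. For the last statement take $b_\lambda=e^{-\kappa m/d}$.
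\end{proof}

\subsection{Neighbourhoods of $\boldsymbol{E_n}$}

Put $u_n=\dim M_nV_2$. Then $u_n\ge u$, with equality if $q$ divides $n$.

\begin{proposition}\label{prop:vol}
Let $0<r\le1$. If $V_2\ne\{0\}$, assume that $\psi(n)$ is smaller than a constant depending on $A$. Then $v_n(r)$ equals, up to a factor $(2n)^C$,
\begin{equation}\label{eq:vol}
\max(\psi(n),r)^{u_n}\prod_{j=1}^J\min\Bigl\{1,\prod_{P_j(\lambda)=0}\max(\psi(n),r\lambda_+^n)\Bigr\}.
\end{equation}
If $V_2=\{0\}$ and $A$ is diagonalisable over $\C$, then
\begin{equation}\label{eq:voldiag}
v_n(r)\asymp\prod_{j=1}^J\min\Bigl\{1,\prod_{P_j(\lambda)=0}\max(\psi(n),r|\lambda^n-1|)\Bigr\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $W=M_n\R^d=V_1\oplus M_nV_2$. This rational invariant subspace depends only on $\gcd(n,q)$, so only finitely many $W$ occur. Our assumption on $\psi(n)$ therefore ensures that $\pi W\cap B_{\psi(n)}=\pi(W\cap B_{\psi(n)})$.

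The homomorphism $M_n\colon\T^d\to\pi W$ is onto, so it sends $\L$ to $\L_W$. The set $E_n+B_r$ is invariant under its kernel. Hence
\begin{equation}\label{eq:K}
E_n+B_r=M_n^{-1}(\pi K),\qquad K=(W\cap B_{\psi(n)})+M_nB_r,
\end{equation}
and $v_n(r)=\L_W(\pi K)$.

In a basis of $V_2\cap\Z^d$, the map $M_n|_{V_2}$ is an integer matrix with entries of modulus at most $(2n)^C$. The product of the squares of its non-zero singular values is a positive integer. These singular values thus lie between $(2n)^{-C}$ and $(2n)^C$, and $M_n(V_2\cap B_r)$ is $(2n)^C$-comparable to $(M_nV_2)\cap B_r$. Using Lemma~\ref{lem:growth} on $V_1$, we conclude that
\begin{equation}\label{eq:Kbox}
K\text{ is $(2n)^C$-comparable to }\Pi(b)\cap W,\qquad b_\lambda=\max(\psi(n),r\lambda_+^n).
\end{equation}
Now \eqref{eq:vol} follows from Lemma~\ref{lem:box}, since the cyclotomic factors belonging to $A|_W$ have total degree $u_n$.

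In the diagonalisable case, $M_n$ acts on $p_\lambda\C^d$ as the scalar $\lambda^n-1$. Then $K$ is $C$-comparable to the box of weight $\max(\psi(n),r|\lambda^n-1|)$, which gives \eqref{eq:voldiag}.
\end{proof}

\section{The upper bound on $\hdim E$}\label{sec:up}

For a dimension function $f$, define
\[
c_n=\inf_{0<r\le1}f(r)r^{-d}v_n(r).
\]
A maximal $r$-separated subset of $E_n$ has $\lesssim r^{-d}v_n(r)$ points, and $f(2r)\le2^df(r)$. Hence
\begin{equation}\label{eq:cover}
\Hm^f_\infty(E_n)\lesssim c_n.
\end{equation}
Also, $\Hm^f_\infty(E)\le\sum_{n\ge N}\Hm^f_\infty(E_n)$ for all $N$, and a set of zero content has zero measure. Therefore
\begin{equation}\label{eq:HC}
\sum_n\Hm^f_\infty(E_n)<\infty\quad\Longrightarrow\quad\Hm^f(E)=0.
\end{equation}

For $\beta>0$ and $t\ge0$, let
\[
F_\beta(t)=gt+u\max(t-\beta,0)+\sum_{j=1}^J\min\Bigl\{t\deg P_j,\sum_{P_j(\lambda)=0}\max(t-\beta,\log\lambda_+)\Bigr\}.
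\]
Recall that $d=g+u+\sum_j\deg P_j$. If $\psi(n)=e^{-\beta n}$, $r=e^{-tn}$ and $n$ is large, then Proposition~\ref{prop:vol} gives
\begin{align}
r^{-d}v_n(r)&\le(2n)^Ce^{nF_\beta(t)},\label{eq:Fup}\\
r^{-d}v_n(r)&\ge(2n)^{-C}e^{nF_\beta(t)}\qquad\text{if $q$ divides $n$}.\label{eq:Flow}
\end{align}

\begin{lemma}\label{lem:F}
We have $\min_{t>0}F_\beta(t)/t=s_0(\beta)\le d-u$.
\end{lemma}

\begin{proof}
By definition, $s_0(\beta)$ is the minimum of $F_\beta(t)/t$ over $t\in\beta+L$. The choice $t=\beta$ shows that $s_0(\beta)\le d-u$. The function $F_\beta(t)-s_0(\beta)t$ is non-negative on the finite set $\{0\}\cup(\beta+L)$. Between two consecutive points of this set it is concave, being a sum of minima of affine functions. After the last point it is affine with slope $d-s_0(\beta)\ge0$. So it is non-negative everywhere.
\end{proof}

\begin{lemma}\label{lem:upper}
If $0<\alpha<\infty$, then $\hdim E\le s_0(\alpha)$.
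\end{lemma}

\begin{proof}
Let $s_0(\alpha)<s\le d$. By continuity, there is $\beta\in(0,\alpha)$ with $s_0(\beta)<s$. Since $\psi(n)\le e^{-\beta n}$ for large $n$, we may assume that $\psi(n)=e^{-\beta n}$. Choose $t>0$ with $F_\beta(t)<st$. By \eqref{eq:cover} and \eqref{eq:Fup},
\[
\Hm^s_\infty(E_n)\lesssim(2n)^Ce^{n(F_\beta(t)-st)}.
\]
This is summable, so $\Hm^s(E)=0$ by \eqref{eq:HC}.
\end{proof}

\section{Lower bound on Hausdorff dimension and measure}\label{sec:low}

Let $\mu_n$ be the normalised restriction of $\L$ to $E_n$, and put
\[
E_n'=\{\,x\in\T^d:\|M_nx\|<\psi(n)/3\,\}.
\]

\subsection{Estimates on $\boldsymbol{\mu_n}$}

The group structure makes $\mu_n$ evenly spread at every scale.

\begin{lemma}\label{lem:mu}
For $0<r\le1$ we have $\L(E_n'+B_r)\gtrsim v_n(r)$, and
\begin{align}
\mu_n(B(x,r))&\lesssim r^d/v_n(r)&&\text{for all }x\in\T^d,\label{eq:muup}\\
\mu_n(B(y,3r))&\gtrsim r^d/v_n(r)&&\text{for all }y\in E_n'+B_r.\label{eq:mulow}
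\end{align}
\end{lemma}

\begin{proof}
Let $Y(\eta)=\{\,x:\|M_nx\|<\eta\,\}$. These sets are symmetric, and $Y(\eta)+Y(\eta')\subset Y(\eta+\eta')$. Cover $B_{3\eta}$ by a bounded number of balls of radius $\eta/2$, and choose a point in each non-empty preimage under $M_n$. This shows that $Y(3\eta)$ is covered by a bounded number of translates of $Y(\eta)$. The first assertion follows, and so does $\L(Y(3\eta))\lesssim\L(Y(\eta))$.

We claim that for $x\in\T^d$ and $y\in Y(\eta)+B_r$,
\begin{equation}\label{eq:shift}
\L(Y(\eta)\cap B(x,r))\le\L(Y(3\eta)\cap B(y,3r)).
\end{equation}
The left side vanishes unless $x\in Y(\eta)+B_r$. In that case $y-x\in a+B_{2r}$ for some $a\in Y(2\eta)$, and translation by $a$ maps the first set into the second.

Take $\eta=\psi(n)$ and integrate \eqref{eq:shift} over $y\in E_n+B_r$. We get
\[
v_n(r)\,\L(E_n\cap B(x,r))\le\L(Y(3\eta))\,\L(B_{3r})\lesssim\L(E_n)r^d,
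\]
which is \eqref{eq:muup}. Take $\eta=\psi(n)/3$ and integrate over $x\in E_n'+B_r$. We get
\[
\L(E_n')\,\L(B_r)\le v_n(r)\,\L(E_n\cap B(y,3r)),
\]
which gives \eqref{eq:mulow}.
\end{proof}

By \eqref{eq:muup} and the inequality $c_n\le f(1)$,
\begin{equation}\label{eq:frostman}
c_n\mu_n(B(x,r))\lesssim f(r)\qquad\text{for all $x$ and all $r>0$}.
\end{equation}
Summing over a cover of $E_n$ and recalling \eqref{eq:cover}, we obtain
\begin{equation}\label{eq:cn}
\Hm^f_\infty(E_n)\asymp c_n.
\end{equation}

\subsection{A transference argument}

We need a version of the mass transference principle of Beresnevich and Velani \cite{BV}. Versions from balls to open sets are due to Koivusalo and Rams \cite{KR}, Persson \cite{Pe}, Eriksson-Bique \cite{EB} and He \cite{He1}; see also Hussain and Simmons \cite{HS}. Proposition~\ref{prop:transfer} is a variant of these results, in particular of He's formulation in terms of Hausdorff content. We include a short proof.

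Let $\mathcal D$ be a countable family of open balls $D_i=B(x_i,r_i)$ in $\R^d$ with $\sum f(r_i)<\infty$. Let $\Omega(\mathcal D)$ be the support of the restriction of Lebesgue measure to $\R^d\setminus\bigcup D_i$. It is closed and disjoint from every $D_i$. Call a $G_\delta$ set $G\subset\R^d$ \emph{$f$-thick} if $G\cap\Omega(\mathcal D)$ is dense in $\Omega(\mathcal D)$ for all such $\mathcal D$.

\begin{lemma}\label{lem:thick}
If $G$ is $f$-thick, then $\Hm^f(G\cap U)=\Hm^f(U)$ for every open set $U$. If $0<s_0\le d$ and $G$ is $r^s$-thick for all $0<s<s_0$, then $\hdim\bigcap_i\phi_i(G)\ge s_0$ for every sequence of similarities $\phi_i$.
\end{lemma}

\begin{proof}
We may assume that $U$ is bounded and non-empty. Suppose that $\Hm^f(G\cap U)<\Hm^f(U)$. We claim that $G\cap U$ has a cover $\mathcal D$ by open balls with
\[
\sum f(r_i)<\infty\qquad\text{and}\qquad\sum\vol D_i<\vol U.
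\]
If $r^{-d}f(r)\to\infty$ as $r\to0$, take a cover by very small balls for which $\sum f(r_i)\lesssim\Hm^f(G\cap U)+1$. Otherwise $f(r)\lesssim r^d$ and $\Hm^f$ is a multiple of Lebesgue measure. Then $\vol(G\cap U)<\vol U$, and the claim follows since Lebesgue measure can be computed from covers by balls.

For this cover, $U$ meets $\Omega(\mathcal D)$. By thickness, $G\cap U$ meets $\Omega(\mathcal D)$, which is impossible.

For the second statement, note that $r^s$-thickness is preserved by similarities. By Baire's theorem it is also preserved by countable intersections. Now apply the first statement.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $\mathcal N\subset\mathbb N$ be infinite, and let $\rho_n>0$, $n\in\mathcal N$, satisfy $\rho_n\to0$ and $v_n(\rho_n)\lesssim c_n$. Suppose that almost every point belongs to $E_n'+B_{\rho_n}$ for infinitely many $n\in\mathcal N$. Then $\pi^{-1}E$ is $f$-thick.
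\end{proposition}

\begin{proof}
We lift all sets and measures periodically to $\R^d$. Fix $\mathcal D$ and put $D=\bigcup D_i$. Let $U$ be an open set meeting $\Omega(\mathcal D)$, and let $N\ge1$. It suffices to find $n\ge N$ with $\vol((U\cap E_n)\setminus D)>0$. Indeed, each open set $\bigcup_{n\ge N}E_n$ then has dense intersection with $\Omega(\mathcal D)$, and Baire's theorem applies.

Suppose that there is no such $n$. The measure $\nu=\sum f(r_i)\delta_{x_i}$ is finite and singular with respect to Lebesgue measure. Also $\sum r_i^d<\infty$, since $r^{-d}f(r)$ is non-increasing. The set $U\setminus D$ has positive measure, so it contains a point $x$ with the following properties, each of which holds almost everywhere:
\begin{enumerate}
\item[(i)] $x\in E_n'+B_{\rho_n}$ for infinitely many $n\in\mathcal N$;
\item[(ii)] $\nu(B(x,r))=o(r^d)$ as $r\to0$;
\item[(iii)] $x$ is on the boundary of no $D_i$, and lies in only finitely many of the balls $B(x_i,4r_i)$.
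\end{enumerate}

If $D_i$ meets $B(x,3\rho)$ and $r_i>\rho$, then $x\in B(x_i,4r_i)$. By (iii), this leaves only finitely many possible $D_i$, each at positive distance from $x$. So for small $\rho$, every $D_i$ meeting $B(x,3\rho)$ has $r_i\le\rho$ and $x_i\in B(x,4\rho)$.

Take a large $n$ as in (i) and put $B=B(x,3\rho_n)\subset U$. The measure $\mu_n$ is absolutely continuous and carried by $E_n$, so our supposition gives $\mu_n(B\setminus D)=0$. By \eqref{eq:mulow} and \eqref{eq:frostman},
\[
\rho_n^d\lesssim v_n(\rho_n)\mu_n(B)\lesssim\sum_{D_i\cap B\ne\varnothing}c_n\mu_n(D_i)\lesssim\nu(B(x,4\rho_n)).
\]
This contradicts (ii).
\end{proof}

\subsection{The dimension formula}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $0<s<s_0(\alpha)$ and $f(r)=r^s$. By Lemmas~\ref{lem:upper} and~\ref{lem:thick}, it is enough to show that $\pi^{-1}E$ is $f$-thick. Choose $\beta>\alpha$ with $s_1:=s_0(\beta)>s$.

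We first find an infinite set $\mathcal N$ of multiples of $q$, and numbers $\rho_n\to0$, such that
\begin{equation}\label{eq:N}
\psi(n)\ge e^{-\beta n}\quad\text{and}\quad\Per_n+B_{\rho_n}=\T^d\qquad\text{for }n\in\mathcal N.
\end{equation}
If $V_2=\{0\}$, we take $q=1$ and use the definition of $\alpha$ and Lemma~\ref{lem:dense}.

Suppose that $V_2\ne\{0\}$. Lemma~\ref{lem:dense}, applied to $A|_{V_1}$, shows that
\begin{equation}\label{eq:V1}
\pi V_1\subset\Per_n+B_{e^{-\gamma n}}
\end{equation}
for some $\gamma>0$ and all large $n$. Since $\det A|_{V_2}=\pm1$, the map $T$ permutes the finitely many $k$-torsion points of $\pi V_2$. So there is a multiple $q_k$ of $q$ such that these points lie in $\Per_n$ whenever $q_k$ divides $n$. As $\psi$ is non-increasing and $\beta>\alpha$, there are arbitrarily large multiples $n$ of $q_k$ with $\psi(n)\ge e^{-\beta n}$. Choose one such $n_k$ for each $k$, with $n_k$ increasing. Since $\T^d=\pi V_1+\pi V_2$, the set $\mathcal N=\{n_k\}$ satisfies \eqref{eq:N} with $\rho_{n_k}=e^{-\gamma n_k}+C/k$. Note that \eqref{eq:V1} also holds when $V_2=\{0\}$.

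Decreasing $\psi$ only shrinks $E$, so we may assume that $\psi(n)=e^{-\beta n}$ for $n\in\mathcal N$. We claim that $c_n\gtrsim1$ for large $n\in\mathcal N$. By \eqref{eq:Flow} and Lemma~\ref{lem:F},
\[
r^{s-d}v_n(r)\ge(2n)^{-C}r^{s-s_1}\ge1\qquad\text{if }r\le(2n)^{-C/(s_1-s)}.
\]
For larger $r\le1$ we have $r/2\ge e^{-\gamma n}$. By \eqref{eq:V1}, the set $E_n+B_r$ then contains the $r/2$-neighbourhood of the subtorus $\pi(V_1\oplus\ker M_q)$, which has codimension $u$. Hence $v_n(r)\gtrsim r^u$. Since $s<d-u$ by Lemma~\ref{lem:F}, we again get $r^{s-d}v_n(r)\gtrsim1$. This proves the claim.

By \eqref{eq:N}, we have $E_n'+B_{\rho_n}=\T^d$, and $v_n(\rho_n)=1\lesssim c_n$ for large $n\in\mathcal N$. Proposition~\ref{prop:transfer} completes the proof.
\end{proof}

\subsection{The zero--full law}

In this subsection no eigenvalue of $A$ is a root of unity. We enlarge $E_n$ until its Lebesgue measure matches its original content, and apply a Borel--Cantelli lemma to the enlarged sets. A strategy of this kind was used by He \cite{He2} for $\beta$-transformations. The use of $\gcd(m,n)$ to control overlaps appears in \cite{KKP}.

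\begin{lemma}\label{lem:BC}
Let $\rho_n\in(0,1]$ be arbitrary and put $G_n=E_n'+B_{\rho_n}$. For all large $m$ and all $n<m$,
\begin{equation}\label{eq:overlap}
\L(G_n\cap G_m)\le\L(G_m)\bigl((1+1/m)^d\L(G_n)+e^{-\kappa m/3}\bigr).
\end{equation}
If $\sum\L(G_n)=\infty$, then $\limsup G_n$ has full measure.
\end{lemma}

\begin{proof}
Apply \eqref{eq:K} and \eqref{eq:Kbox} with $\psi/3$ in place of $\psi$. They give $G_n=M_n^{-1}(\pi K)$, where $K$ is convex and $m^C$-comparable to a box $\Pi(b)$. In particular, $\L(G_n)=\L(\pi K)$.

Let $Z=M_n\Per_m$, a finite subgroup of $\T^d$. Since $G_m$ is invariant under $\Per_m$, averaging over this group gives
\begin{equation}\label{eq:average}
\L(G_n\cap G_m)=\int_{G_m}\frac{\#\{\,z\in Z:M_nx+z\in\pi K\,\}}{\#Z}\,\mathrm dx.
\end{equation}

Let $k=\gcd(m,n)\le m/2$ and let $Q$ be the integer matrix $M_mM_k^{-1}$. Euclid's algorithm gives $a,a'\in\Z[X]$ with
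\[
X^k-1=a(X)(X^n-1)+a'(X)(X^m-1).
\]
For $h\in\Per_m$ it follows that $M_kh=M_na(A)h\in Z$. As $M_k$ maps $\T^d$ onto itself, $M_k\Per_m=\pi(Q^{-1}\Z^d)$. Thus $Z\supset\pi(Q^{-1}\Z^d)$.

Let $b'$ be any weight with $b'_P\ge e^{-\kappa m}$ for all $P$. By Lemma~\ref{lem:dense}, $\pi\Pi(b')$ contains a Borel fundamental domain $\Phi$ for $Z$, and $\L(\Phi)=1/\#Z$. The sets $M_nx+z+\Phi$ with $M_nx+z\in\pi K$ are disjoint subsets of $\pi(K+\Pi(b'))$. So the integrand in \eqref{eq:average} is at most $\L(\pi(K+\Pi(b')))$. It remains to choose $b'$.

Case 1: $b_P\ge e^{-\kappa m/2}$ for all $P$. Take $b'=e^{-\kappa m/(2d)}b$. For large $m$ we have $\Pi(b')\subset m^{-1}K$, so $K+\Pi(b')\subset(1+1/m)K$. By Lemma~\ref{lem:dilate}, the integrand is at most $(1+1/m)^d\L(G_n)$.

Case 2: $b_P<e^{-\kappa m/2}$ for some $P$. Choose $b'\ge b$ with $b'_P=\max(b_P,e^{-\kappa m/2})$ for every $P$. Then $K+\Pi(b')\subset2m^C\Pi(b')$. By Lemma~\ref{lem:box}, the integrand is $\lesssim m^{Cd}e^{-\kappa m/2}$, and so is at most $e^{-\kappa m/3}$ for large $m$.

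This proves \eqref{eq:overlap}. Now put $S_N=\sum_{n\le N}\L(G_n)$. Since $\sum_{n<m}\L(G_n)\le m$, summing \eqref{eq:overlap} yields
\[
\sum_{n,m\le N}\L(G_n\cap G_m)\le S_N^2+O(S_N+1).
\]
The function $\sum_{n\le N}\mathbf 1_{G_n}$ therefore has mean $S_N$ and variance $O(S_N+1)$. If $S_N\to\infty$, then by Chebyshev's inequality this increasing sequence of functions is unbounded almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The convergence case is \eqref{eq:HC}. The statements about \eqref{eq:content} follow from \eqref{eq:cn}, Proposition~\ref{prop:vol} and \eqref{eq:baker}.

Suppose that the series diverges, so that $\sum c_n=\infty$. Normalise $f(1)=1$. Then $f(r)r^{-d}\ge1$ for $r\le1$, and hence $0<\L(E_n)\le c_n\le1$.

By \eqref{eq:K} and Lemma~\ref{lem:dilate}, we have $v_n(r)\le v_n(tr)\le t^dv_n(r)$ for $t\ge1$, so $v_n$ is continuous. Moreover, $v_n(r)\to\L(\pi B_{\psi(n)})=\L(E_n)$ as $r\to0$. By Lemma~\ref{lem:dense}, $v_n(\delta_n)=1$ for large $n$, where $\delta_n\to0$. We can therefore choose $\rho_n\in(0,\delta_n]$ with
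\[
c_n\le v_n(\rho_n)\le2c_n.
\]
By Lemma~\ref{lem:mu}, the sets $G_n=E_n'+B_{\rho_n}$ satisfy $\L(G_n)\gtrsim c_n$. So $\limsup G_n$ has full measure by Lemma~\ref{lem:BC}. Proposition~\ref{prop:transfer} shows that $\pi^{-1}E$ is $f$-thick, and Lemma~\ref{lem:thick} gives the conclusion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) For $f(r)=r^d$ we have $c_n=\L(E_n)\asymp\min(1,\psi(n)^d)$.

(b) If $\psi(n)>1$ infinitely often, then both this series and the one in Theorem~\ref{main2} diverge. So assume that $\psi(n)\le1$. The matrix $A$ is diagonalisable, and $|\lambda^n-1|\asymp\lambda_+^n$. Thus \eqref{eq:content} is comparable to
\[
\min\Bigl\{1,\inf_{0<r\le1}r^s\prod_{i=1}^d\max\bigl(e^{n\ell_i},\psi(n)/r\bigr)\Bigr\}.
\]
The function under the infimum is non-increasing for $r\le\psi(n)e^{-n\ell_k}$ and increasing afterwards. Its value at that point is the $n$th term of the series in (b).

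(c) Write $s_0=s_0(\alpha)$ and $r=e^{-tn}$. By \eqref{eq:voldiag} and Lemma~\ref{lem:F},
\[
r^{s_0-d}v_n(r)\asymp e^{n(F_\alpha(t)-s_0t)}\ge1.
\]
So $c_n\gtrsim1$ and the series diverges. Taking $\ell=\max L$ in \eqref{eq:s0} shows that $s_0<d$. Hence $\Hm^{s_0}(E)=\Hm^{s_0}(\T^d)=\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} A.~Baker, \emph{Transcendental Number Theory}, Cambridge University Press, 1975.

\bibitem{BS} L.~Barreira and B.~Saussol, \emph{Hausdorff dimension of measures via Poincar\'e recurrence}, Comm. Math. Phys. 219 (2001), 443--463.

\bibitem{BV} V.~Beresnevich and S.~Velani, \emph{A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. 164 (2006), 971--992.

\bibitem{Bo} M.~Boshernitzan, \emph{Quantitative recurrence results}, Invent. Math. 113 (1993), 617--631.

\bibitem{EB} S.~Eriksson-Bique, \emph{A new Hausdorff content bound for limsup sets}, arXiv:2201.13412.

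\bibitem{Fa} K.~Falconer, \emph{Sets with large intersection properties}, J. London Math. Soc. 49 (1994), 267--280.

\bibitem{He1} Y.~He, \emph{A unified approach to mass transference principle and large intersection property}, arXiv:2402.00513.

\bibitem{He2} Y.~He, \emph{Dichotomy laws for the Hausdorff measure of shrinking target sets in $\beta$-dynamical systems}, preprint.

\bibitem{HLV} Y.~He, B.~Li and S.~Velani, \emph{Shrinking targets versus recurrence: a brief survey}, arXiv:2511.02377.

\bibitem{HeL} Y.~He and L.~Liao, \emph{Quantitative recurrence properties for piecewise expanding maps on $[0,1]^d$}, arXiv:2302.05149.

\bibitem{HHL} Z.-N.~Hu, J.~Huang and B.~Li, \emph{Shrinking targets versus recurrence: A survey on the Hausdorff dimension theory}, arXiv:2610.19546.

\bibitem{HHLW} Z.-N.~Hu, J.~Huang, B.~Li and J.~Wu, \emph{Dimension theory of inhomogeneous Diophantine approximation with matrix sequences}, arXiv:2512.14342.

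\bibitem{HuL} Z.-N.~Hu and B.~Li, \emph{Hausdorff dimension of recurrence sets for matrix transformations of tori}, arXiv:2402.04810.

\bibitem{HP1} Z.-N.~Hu and T.~Persson, \emph{Hausdorff dimension of recurrence sets}, Nonlinearity 37 (2024); arXiv:2303.02594.

\bibitem{HP2} Z.-N.~Hu and T.~Persson, \emph{On recurrence sets for toral endomorphisms}, arXiv:2501.11476.

\bibitem{HS} M.~Hussain and D.~Simmons, \emph{A general principle for Hausdorff measure}, arXiv:1808.02135.

\bibitem{KKP} M.~Kirsebom, P.~Kunde and T.~Persson, \emph{On shrinking targets and self-returning points}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 24 (2023).

\bibitem{KR} H.~Koivusalo and M.~Rams, \emph{Mass transference principle: from balls to arbitrary shapes}, Int. Math. Res. Not. (2021).

\bibitem{Pe} T.~Persson, \emph{A mass transference principle and sets with large intersections}, arXiv:1911.10399.

\bibitem{SW} S.~Seuret and B.-W.~Wang, \emph{Quantitative recurrence properties in conformal iterated function systems}, Adv. Math. 280 (2015), 472--505.

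\bibitem{TW} B.~Tan and B.-W.~Wang, \emph{Quantitative recurrence properties for beta-dynamical system}, Adv. Math. 228 (2011), 2071--2097.

\end{thebibliography}

\end{document}
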